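\documentclass[11pt]{scrartcl}
\usepackage[a4paper, total={16cm, 24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Lower Bound of 2.19 for Proportionally Fair Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A choice of $k$ centers in a metric space is in the \emph{$\alpha$-core} if no $1/k$ fraction of the agents can all shorten their distance by a factor of more than $\alpha$ by moving to a common center. The $(1+\sqrt2)$-core is never empty \citep{chen}, and \citet{cdo} found by computer search an instance with an empty $\alpha$-core for all $\alpha<2.1508$. We raise this lower bound to $2.19$. The bound holds for a single center under the Droop quota, and for every sufficiently large $k$ under the Hare quota. The construction is explicit. Its verification comes down to a case analysis of three-edge paths and a short table of inequalities, and needs no solver.
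\end{abstract}

\section{Introduction}

When the points to be clustered are people, a small total distance is not the only goal. A town that builds $k$ libraries should not neglect a district holding a $1/k$ share of its residents. \citet{chen} expressed this requirement as a stability condition: no group of that size should be able to name a site that is more than $\alpha$ times closer to each of its members than every chosen site. Clusterings with this property form the \emph{$\alpha$-core}.

The basic question is how large $\alpha$ must be for the $\alpha$-core to be nonempty in every metric space. \citet{chen} placed the answer between $2$ and $1+\sqrt2\approx2.414$. \citet{cdo} showed that it is not $2$, by giving an instance with $37$ centers whose $\alpha$-core is empty for all $\alpha<2.1508$. The same authors then proved that $2$ is the right answer when every agent location is a feasible center \citep{cdo2}. The general case is open.

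\subsection{Our Contributions}

We improve the lower bound for general metric spaces.

\begin{theorem}\label{thm:main}
There is a finite clustering instance with $k=1$ whose $\alpha$-Droop core is empty for every $\alpha<2.19$. Consequently, for every sufficiently large $k$, there is an instance whose $\alpha$-core is empty for every $\alpha<2.19$.
\end{theorem}

Like \citet{cdo}, we build a cycle of centers in which a strict majority deviates from each center to the next. In their $37$-center instance, two heavy agents alternate along the cycle, while consecutive majorities overlap in light agents of increasing weight. We keep this idea and add two others.

First, we use three heavy agents and spread the steps at which they are the overlap evenly around the cycle. Such a step forces nearby distances to be small, and spacing these steps out gives the distances time to recover. Second, between two such steps we repeatedly restart the sequence of light agents at a \emph{pivot}. Each pivot brings in a new group of light agents, which avoids the shortcuts in the metric that constrain the first group.

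Section~\ref{sec:weights} gives a combinatorial criterion for suitable weights to exist. Section~\ref{sec:construction} defines the instance, and Section~\ref{sec:verify} verifies it. We do not improve the upper bound, so the optimal factor remains undetermined.

\subsection{Related Work}

\paragraph{Proportionally fair centroid clustering.}
The upper bound of \citet{chen} comes from their Greedy Capture algorithm. \citet{micha} showed that its guarantee improves to $2$ when centers may be placed anywhere in a Euclidean space. \citet{kp24} derived the factor $1+\sqrt2$ from a proportionality axiom for multiwinner voting. The factor $2$ of \citet{cdo2} is obtained by rounding a fractional solution given by Scarf's theorem. To our knowledge, $2.1508$ is the best published lower bound for arbitrary sets of centers.

\paragraph{$\beta$-plurality problem.}
\citet{aronov} and \citet{filtser} studied the choice of a single point against majority deviations when every point of the space is feasible. \citet{kp25} identified this problem with clustering under the Droop quota for $k=1$, and \citet{cdo} proved that lower bounds transfer from the Droop quota to the Hare quota. We use their transfer argument.

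\section{Preliminaries}

\paragraph{Clustering instances.}
An instance consists of a finite set $N$ of agents, a finite set $C$ of centers, a pseudometric $d$ on $N\cup C$, an integer $k\le|C|$, and rational weights $w_i\ge0$ with sum $1$. We write $w(S)=\sum_{i\in S}w_i$. Weights can be removed by placing several agents at one point. A \emph{clustering} is a set $X\subseteq C$ of size $k$.

\paragraph{The core and the Droop core.}
A set $S\subseteq N$ \emph{$\alpha$-deviates} from $X$ to $c\in C$ if $\alpha\, d(i,c)<\min_{x\in X}d(i,x)$ for all $i\in S$. The clustering $X$ is in the \emph{$\alpha$-core} if no set of weight at least $1/k$ (the Hare quota) $\alpha$-deviates from it. It is in the \emph{$\alpha$-Droop core} if no set of weight more than $1/(k+1)$ does.

\paragraph{Deviation cycles.}
Let $C=\{c_t:t\in\mathbb Z_T\}$ and $k=1$. The $\alpha$-Droop core is empty if, for each $t$, some \emph{deviation set} $S_t$ of weight more than $1/2$ $\alpha$-deviates from $c_{t-1}$ to $c_t$. We call the indices $t$ \emph{times}.

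\section{Weights for Deviation Cycles}\label{sec:weights}

The following lemma lets us design the deviation sets without keeping track of weights.

\begin{lemma}\label{lem:weights}
Let $T\ge3$ be odd, let $v_t$ $(t\in\mathbb Z_T)$ be distinct agents, and let $S_t$ be sets of these agents with $S_{t-1}\cap S_t=\{v_t\}$. Suppose the agents can be ranked so that, for each $t$, every agent outside $S_{t-1}\cup S_t$ ranks below $v_t$. For each $t$, add a new \emph{filler} agent $x_t$ to the sets $S_{t+1},S_{t+3},\dots,S_{t+T-2}$. Then there are weights under which every $S_t$ has weight more than $1/2$.
\end{lemma}
\begin{proof}
Give the original agents the weights $1,2,4,\dots$ in increasing order of rank. Let $a_t$ be the total weight of the original agents outside $S_{t-1}\cup S_t$, and give $x_t$ the weight $w_{v_t}-a_t-1\ge0$. Let $W$ be the total weight. The filler $x_t$ lies in neither $S_{t-1}$ nor $S_t$, and in exactly one set of every other consecutive pair. Hence
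\[
w(S_{t-1})+w(S_t)=W+w_{v_t}-a_t-w_{x_t}=W+1\qquad\text{for all }t.
\]
Since $T$ is odd, $w(S_t)=(W+1)/2$ for all $t$. Divide all weights by $W$.
\end{proof}

\section{The Lower-Bound Instance}\label{sec:construction}

From now on $\alpha=2.19$. Let $K$ be a large even integer and $R$ a large integer. The symbol $o(1)$ denotes a quantity that tends to $0$, uniformly over all times, as $K,R\to\infty$. Put $P=(R+1)K-1$ and $T=3P$. Both numbers are odd.

\subsection{The Deviation Sets}

\paragraph{Phases and segments.}
For $p\in\mathbb Z_3$, \emph{phase} $p$ consists of the times $pP+x$ with \emph{position} $x\in\{0,\dots,P-1\}$. If $x=rK+a$ with $0\le a<K$, the time lies in \emph{segment} $r\in\{0,\dots,R\}$ of its phase and has \emph{offset} $a$. For each time $t$ there is an agent $v_t$, which inherits the phase, position, segment and offset of $t$. This agent is
\begin{itemize}[nosep]
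\item \emph{heavy} if its position is $0$, and we write $h_p$ for the heavy agent of phase $p$;
\item \emph{medium} if its offset is odd;
\item a \emph{pivot} if its offset is $0$ and its segment is not $0$;
\item \emph{light} otherwise. A light agent of offset $2$ is called \emph{initial}.
\end{itemize}
The agent of offset $0$ is the \emph{opener} of its segment.

We rank light agents below pivots, pivots below medium agents, and medium agents below heavy agents. Pivots and medium agents are each ranked by position. Light agents are ranked by the number $\nu$ defined in Section~\ref{sec:dist}, which increases strictly along the light agents of each segment. Ties are broken arbitrarily.

\paragraph{Membership.}
An agent of phase $p$ belongs to the sets $S_t$ at the following times.
\begin{itemize}
\item The heavy agent: the even positions of phases $p$ and $p+2$, and the odd positions of phase $p+1$.
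\item A medium agent of position $x$: position $x$ and all even positions other than $x+1$ in phase $p$, and the odd positions of the other two phases.
\item A pivot: the even positions of its own segment, the odd positions of the other segments of phase $p$, and the positive even positions of the other two phases.
\item A light agent: its own time, and the earlier odd positions of its own segment. In addition, for each lower-ranked light agent $v_s$ outside its own segment, it belongs to $S_{s-1}$ if $v_s$ lies in a segment $r\ge1$ of phase $p$, and to $S_s$ otherwise.
\end{itemize}
Finally, we add the fillers of Lemma~\ref{lem:weights}.

The \emph{even sets} of phase $p$ are those at its positive even positions. Its \emph{odd sets} are those at its odd positions, together with $S_{(p+1)P}$, which we treat as having offset $K-1$ in segment $R$ of phase $p$. Thus every set is an even or an odd set of exactly one phase. Table~\ref{tab:members} restates the rules from the point of view of the sets.

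\begin{table}[ht]
\centering\small
\begin{tabular}{lp{6.2cm}p{6.2cm}}
\toprule
& Even set $S_t$ of phase $p$ & Odd set $S_t$ of phase $p$\\
\midrule
heavy & $h_p$ and $h_{p+1}$ & $h_{p-1}$\\
medium & those of phase $p$, except $v_{t-1}$ & those of the other phases\\
pivots & those of the other phases, and the opener of the segment if it is a pivot & those of phase $p$, except the opener of the segment\\
light & some of the other phases; in segment $0$, also some from later segments of phase $p$ & some of phase $p$; in segment $0$, only those of that segment\\
\bottomrule
\end{tabular}
\caption{Members of $S_t$ other than $v_t$ and the fillers. The set $S_{(p+1)P}$ is smaller than shown: it contains no pivots and no medium agents of phase $p-1$.}
\label{tab:members}
\end{table}

We will repeatedly use the following consequences of the rules. Sets of offset $0$ or $K-1$ contain no light agents. A light agent in an even set $S_t$ ranks at least as high as $v_t$. A light agent in an odd set $S_t$ ranks at least as high as $v_{t+1}$.

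\begin{lemma}\label{lem:majority}
There are weights under which every $S_t$ has weight more than $1/2$.
\end{lemma}
\begin{proof}
By the membership rules, $S_{t-1}\cap S_t=\{v_t\}$. Consider the non-fillers outside $S_{t-1}\cup S_t$. None of them is heavy. If $v_t$ is medium, the only medium agent that can be among them is $v_{t-2}$, of smaller position. If $v_t$ is a pivot, none of them is medium, and the only pivot that can be among them is $v_{t-K}$. If $v_t$ is light, all of them are light agents of lower rank. So Lemma~\ref{lem:weights} applies.
\end{proof}

\subsection{The Distances}\label{sec:dist}

We join $c_t$ to each $i\in S_t$ by an edge of length $f_t(i)$, and let $d$ be the shortest-path metric of this connected bipartite graph.

\paragraph{Parameters.}
Each time of nonzero offset receives a \emph{column} of parameters from Table~\ref{tab:params}.

\begin{table}[ht]
\centering
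\begin{tabular}{c|rrr|rrrr}
\toprule
& \multicolumn{3}{c|}{segment $0$} & \multicolumn{4}{c}{segments $1,\dots,R$}\\
& $U_0$ & $U_1$ & $U_2$ & $V_0$ & $V_1$ & $V_2$ & $V_3$\\
\midrule
$\sigma$  & 3460 & 3880 & 4160 & 3290 & 3710 & 3960 & 4165\\
$\lambda$ & 7580 & 7680 & 7900 & 7220 & 7290 & 7520 & 7907\\
$\beta$   & 4440 & 4200 & 4440 & 4440 & 4020 & 4440 & 4560\\
$\xi$     & 8060 & 8100 & 8428 & 8428 & 8080 & 8428 & 8657\\
$\gamma$  & 8581 & 8470 & 8581 & 8581 & 8389 & 8581 & 8635\\
$g$       & 8581 & 8470 & 8581 & 8367 & 8100 & 8367 & 8683\\
$G$       & 8820 & 9030 & 9030 & 8820 & 9030 & 9100 & 9250\\
$\pi$     & --   & --   & --   & 9724 & 9565 & 9724 & 9987\\
\bottomrule
\end{tabular}
\caption{The parameter columns.}
\label{tab:params}
\end{table}

In segment $0$, offsets $1$ and $2$ receive $U_0$. The pairs of offsets $(3,4),(5,6),\dots,(K-3,K-2)$ receive equally spaced convex combinations running from $U_1$ to $U_2$, and offset $K-1$ receives $U_2$. Segment $r\ge1$ is treated in the same way, with
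\[
V_0,\qquad V_1,\qquad (1-\tau_r)V_2+\tau_rV_3,\qquad\text{where }\tau_r=\tfrac{r-1}{R-1},
\]
in place of $U_0,U_1,U_2$. Each segment $r\ge1$ also has the constants
\[
(\mu_r,\ \varepsilon_r,\ y_r,\ z_r)=(1-\tau_r)\,(4160,\ 7900,\ 9459,\ 9100)+\tau_r\,(4470,\ 8040,\ 9480,\ 9375),
\]
and we put $\mu_0=4560$ and $y_0=8657$.

Every non-filler $v$ has two numbers $(\nu(v),e(v))$. They are $(\sigma,\lambda)$ for a light agent and $(\beta,\xi)$ for a medium agent, read from the agent's own column. They are $(\mu_r,\varepsilon_r)$ for the pivot of segment $r$, and $(4560,8657)$ for a heavy agent. We write $\rho(v)=\nu(v)+e(v)$.

\paragraph{Short edges.}
We set $f_t(v_t)=\nu(v_t)$. These edges are \emph{short}, and they form a matching. All other edges are \emph{long}.

\paragraph{Long edges of odd sets.}
Let $S_t$ be an odd set in segment $r$ of phase $p$. Each $i\in S_t\setminus\{v_t\}$ has a \emph{base} $b(i)$, which depends on the segment:
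\begin{itemize}[nosep]
\item $b(i)=e(i)$ if $i$ is light, and $b(h_{p-1})=y_r$;
\item $b(i)=8700$ if $i$ is a filler or a medium agent of phase $p-1$;
\item if $r=0$, then $b(i)=e(i)$ for the pivots and for the medium agents of phase $p+1$;
\item if $r\ge1$, these agents have $b(i)=9100$, except that $b(i)=z_r$ for the pivot of segment $r+1$ (when $r<R$) and for the medium agents of phase $p+1$ (when $r=R$).
\end{itemize}
At offset $1$ we set $f_t(i)=b(i)$, except that light agents of other segments get $f_t(i)=8700$. At larger offsets we set
\[
f_t(i)=\frac{b(i)+\rho(v_{t-1})}{\alpha}.
\]
The bases of non-light agents lie in $[b_-,b_+]$, which is $[7900,8700]$ for $r=0$ and $[8700,9480]$ for $r\ge1$. Here and below, ``non-light'' includes the fillers.

\paragraph{Long edges of even sets.}
Let $S_t$ be an even set of phase $p$, and read $\gamma,g,G$ from the column of time $t-1$. For $i\in S_t\setminus\{v_t\}$, let
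\[
f_t(i)=\begin{cases}
\gamma & \text{if } i=h_p\ \text{ (a \emph{$\gamma$-edge})},\\
g & \text{if $i$ is a pivot of phase $p$},\\
(\nu(i)+13200)/\alpha & \text{if $i$ is a light agent of phase $p$\ \ (a \emph{special} edge)},\\
\text{the entry $\pi$ of $i$'s column} & \text{if $v_t$ is a pivot and $i$ is a medium agent of its segment},\\
\max\{G,\alpha\nu(i)\} & \text{if $v_t$ is light and } i=v_{t+1},\\
G&\text{otherwise.}
\end{cases}
\]

The purpose of the pivots shows in the edges of $h_{p-1}$. In segment $0$ of phase $p$ their length stays below $9460$. By the end of segment $R$ it exceeds $9841$, which is enough to start the next phase with the same parameters.

\section{Verifying the Deviations}\label{sec:verify}

Our goal is to prove that
\begin{equation}\label{eq:goal}
d(i,c_{t-1})\ge\alpha f_t(i)\qquad\text{for all }t\text{ and all }i\in S_t.
\end{equation}
We use the inequalities (I1)--(I11) between the parameters, which are stated and checked in Appendix~\ref{app:numbers}. From offset $3$ onward, consecutive columns of a segment differ by $o(1)$, as do the constants of consecutive segments $r\ge1$. The strict inequalities have a fixed positive slack, so they absorb these differences when $K$ and $R$ are large.

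\subsection{Reducing to Three-Edge Paths}

\begin{lemma}\label{lem:basic}
The following hold when $K$ is large.
\begin{enumerate}[label=(\alph*)]
\item Short edges have length in $[3290,4560]$, and long edges in $[7220,9987]$. A long edge at a non-filler $i$ has length at least $e(i)$, unless it is a $\gamma$-edge, which has length at least $8389$. Edges at fillers have length at least $8700$. Hence, at a non-light agent, a short edge has length at least $4020$, a long edge at least $7900$, and the two together at least $12060$.
\item A light agent has $\rho\ge10510$ and $e\ge1.898\,\nu$. If it is not initial, it has $\nu\ge3710$, $e\ge7290$ and $\rho\ge11000$. If $v_t$ is light, every long edge at $c_t$ has length at least $e(v_t)$.
\item A long edge of an odd set has $f_t(i)\ge\min\{b(i),8820\}$. At offsets $3$ and above, also $f_t(i)\ge8127$ and $f_t(i)\ge2.189\,\sigma$, where $\sigma$ is read from the column of time $t$ (from $V_3$ if $v_t$ is heavy).
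\item If the edge from $j$ to $c_s$ is long and not special, then $f_s(v_s)+f_s(j)\ge11657$. If neither $v_s$ nor $j$ is light, this sum is at least $12340$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two sentences of (b) are read from Table~\ref{tab:params}. The table also gives $\alpha e\le\nu+13200$ for light agents. So a special edge at $i$ has length at least $e(v)$ for every light $v$ with $\nu(v)\le\nu(i)$. All other long edges of even sets have length at least $8100$. This proves (b).

The first claim of (c) follows from $10510\ge(\alpha-1)\cdot8820$. Initial agents occur in no odd set of offset at least $3$, so there $f_t(i)\ge(7290+10510)/\alpha>8127$. This exceeds $2.189\,\sigma$ for $V_1$. At offset $3$ of segment $0$ we have $f_t(i)\ge(7680+11040)/\alpha>2.189\cdot3880$. At larger offsets, $b(i)\ge1.898\,\sigma$ and $\rho(v_{t-1})\ge2.898\,\sigma-o(1)$, and $4.796/\alpha>2.189$. This proves (c), and (a) now follows from the definitions.

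For (d), in an odd set the sum is at least $4440+7220$ at offset $1$ and at least $4020+8127$ at other offsets. For non-light $j$, these bounds improve to $4440+7900$ and $4020+(7900+10510)/\alpha$. In an even set the sum is at least $3290+8367$ if $v_s$ is initial, $3710+8100$ if $v_s$ is another light agent, and $4160+8581$ if $v_s$ is a pivot.
\end{proof}

\begin{lemma}\label{lem:overlap}
Inequality \eqref{eq:goal} holds for $i=v_t$.
\end{lemma}
\begin{proof}
A path with at least three edges has length at least $2\cdot3290+7220>\alpha\cdot4560$. So it suffices to show $\alpha\nu(v_t)\le f_{t-1}(v_t)$.

For medium agents of offset $1$, this follows from $\alpha\cdot4440\le9724$ and $(9375+12072)/\alpha>9793$. For other medium agents and for heavy agents, it holds by definition. For initial agents, it is $\alpha\sigma\le\lambda$ in $U_0$ and $V_0$. For light agents of offset $4$, it is $\alpha^2\cdot3880\le7680+11040$ or $\alpha^2\cdot3710\le7290+10510$. For later light agents, it follows from (I5).

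For the first pivot, it is $\alpha^2\cdot4160\le7900+12060$. For the pivot of segment $r+1\ge2$, we need $\alpha^2\mu_{r+1}\le z_r+\sigma+\lambda$ with the last column of segment $r$. Since $\mu_{r+1}=\mu_r+o(1)$, this follows by interpolating $\alpha^2\cdot4160<9100+11480$ and $\alpha^2\cdot4470<9375+12072$.
\end{proof}

For the rest of the verification, fix $i\in S_t\setminus\{v_t\}$, so that $i\notin S_{t-1}$, and put $\Delta=\alpha f_t(i)<21872$. A simple path from $i$ to $c_{t-1}$ with at least five edges has length at least $3\cdot3290+2\cdot7220>\Delta$. It remains to consider simple paths $i,\,c_s,\,j,\,c_{t-1}$, and to show that
\[
L:=f_s(i)+f_s(j)+f_{t-1}(j)\ \ge\ \Delta .
\]
Suppose first that all three edges are long. If $i$ is not light, then $L\ge7900+2\cdot7220>\Delta$. If $i$ is light, then $f_t(i)\le9250$, and $L\ge3\cdot7220>\Delta$.

\subsection{Paths with Two Short Edges}

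\begin{lemma}\label{lem:two}
If the path has two short edges, then $L\ge\Delta$.
\end{lemma}
\begin{proof}
Short edges form a matching, so $i=v_s$ and $j=v_{t-1}$, with $j\in S_s$ and $i\in S_t$. The agents $i$ and $j$ cannot both be light, since each would then rank above the other. Let $p$ be the phase of $i$, and $r$ its segment. By Table~\ref{tab:members}, only the following pairs are possible.
\begin{center}\small
\begin{tabular}{clll}
\toprule
& $i$ & $j$ & sufficient condition for $\Delta\le L$\\
\midrule
1 & light & the opener of its segment & $\alpha\lambda\le\sigma+g+\mu_r$\\
2 & light, $r\ge1$ & medium, segment $0$ of phase $p$ & $\nu(i)+13200\le\nu(i)+9030+4200$\\
3 & pivot & $h_p$ & $\alpha\varepsilon_r\le\mu_r+8581+4560$\\
4 & pivot & medium, same segment & $\alpha g\le\mu_r+\pi+\beta$\\
5 & medium & $h_{p-1}$ & $\alpha\xi\le\beta+f_s(h_{p-1})+4560$\\
6 & $h_p$ & medium, phase $p$ & $\alpha\gamma\le4560+9793+\beta$\\
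7 & $h_p$ & $h_{p+1}$ & $\alpha\cdot8657\le4560+9841+4560$\\
\bottomrule
\end{tabular}
\end{center}
Rows 1 and 5 use the column of $i$, and rows 4 and 6 use the column of $j$. Rows 1, 4 and 6 are (I1), (I2) and (I3); for row 1, note that $g=\gamma$ in segment $0$. In row 2, the agent $i$ outranks a light agent of segment $0$, so it is not initial and $f_s(j)\ge9030$. Row 3 holds for $r=1$ and $r=R$, hence for all $r$. Rows 6 and 7 use
\[
(9375+12072)/\alpha>9793\qquad\text{and}\qquad(9480+12072)/\alpha>9841 .
\]
In row 5, at offset $1$ we need $\alpha\cdot8060\le4440+8657+4560$ and $\alpha\cdot8428\le4440+9459+4560$. At offset $3$ we need
\[
\alpha\cdot8100\le4200+\tfrac{8657+11040}{\alpha}+4560
\qquad\text{and}\qquad
\alpha\cdot8080\le4020+\tfrac{9459+10510}{\alpha}+4560 .
\]
All four hold. At larger offsets, row 5 follows from (I4).
\end{proof}

\subsection{Paths with One Short Edge}

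A path with exactly one short edge has \emph{type 1} if $i=v_s$, \emph{type 2} if $j=v_s$, and \emph{type 3} if $j=v_{t-1}$. In this subsection, $S_t$ is an even or odd set of phase $p$, and parameters are read from the column of time $t-1$ unless stated otherwise. The letters (a)--(d) refer to Lemma~\ref{lem:basic}.

\begin{lemma}\label{lem:even}
If $S_t$ is an even set and the path has exactly one short edge, then $L\ge\Delta$.
\end{lemma}
\begin{proof}
If $i$ is a light agent of phase $p$, then $\Delta\le4165+13200<3290+2\cdot7220\le L$. Assume otherwise. The light agents of $S_{t-1}$ belong to phase $p$, so $i$ and $j$ are not light agents of the same phase. Hence paths of types 1 and 2 use no special edge, and (d) gives
\begin{equation}\label{eq:generic}
L\ge11657+f_{t-1}(j)\qquad\text{for types 1 and 2.}
\end{equation}
Next, suppose the offset of $t$ is not $2$. Then $\rho(v_{t-2})\ge\sigma+\lambda-520$. By (I10), every heavy, medium or pivot agent $j\in S_{t-1}\setminus\{v_{t-1}\}$ has $\nu(j)+f_{t-1}(j)\ge\beta+\xi$. Also $\rho(v_{t-1})=\beta+\xi$. So at these offsets,
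\begin{equation}\label{eq:rho}
L\ge f_s(i)+\beta+\xi\qquad\text{for type 3, and for type 2 with $j$ not light.}
\end{equation}

\emph{Case 1: $f_t(i)\le G$, and $t$ has offset $2$.} Here $\Delta\le\alpha\cdot8820<19316$. For type 3, $L\ge7220+12500$. For types 1 and 2, \eqref{eq:generic} suffices if $f_{t-1}(j)\ge7900$, so let $j$ be a light agent of the segment of $t$.

For type 1, $S_s$ is either an odd set other than $S_{t-1}$ or an even set of another phase. Accordingly, $L\ge4020+8127+7220$ or $L\ge3290+8820+7220$, and both exceed $19316$.

For type 2 we claim $L\ge f_t(i)+10510$, which is at least $\Delta$ because $f_t(i)\le8820$. If $s=t$, this follows from (b). Otherwise $\rho(j)\ge11000$, and $S_s$ is a later even set of the same segment, where $f_s(i)\ge f_t(i)-490$ by Table~\ref{tab:params}.

\emph{Case 2: $f_t(i)\le G$, and $t$ does not have offset $2$.} Types 1 and 2 follow from \eqref{eq:generic}, (c) and (I7). For type 3, \eqref{eq:rho} and (I8) suffice if $f_s(i)\ge7680$. Otherwise $i$ is light. It is not initial, since it outranks $v_t$. Its special edges and its edges in odd sets of segment $0$ therefore have length at least $7680$, so $S_s$ is an odd set of a segment $r\ge1$. Then $L\ge7290+8700+\beta$, and (I8) applies again.

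\emph{Case 3: $v_t$ is light, $i=v_{t+1}$, and $f_t(i)=\alpha\nu(i)>G$.} Suppose first that $t$ has offset $2$. Since $\alpha\cdot4020<8820$, we are in segment $0$, so $f_t(i)=9198$ and $\Delta<20144$. For type 3, $L\ge8100+12500$. For type 1, $j$ is not initial, and $L\ge4200+7680+2.189\cdot3880$. For type 2, $L$ is at least $9198+11040$ if $j=v_t$, at least $9030+11560$ if $j$ is another light agent, and at least $8100+12060$ otherwise. All these bounds exceed $20144$.

At other offsets, $\Delta=\alpha^2\beta+o(1)$ and $e(i)=\xi+o(1)$. In types 2 and 3 we have $f_s(i)\ge e(i)$. This is true even for $i=h_{p+1}$, because $S_s$ cannot be an even set of phase $p+1$. So (I6) handles the paths covered by \eqref{eq:rho}. For type 2 with $j$ light, $j$ is not initial, and (c) gives $L\ge9030+\sigma+2.189\,\sigma$. For type 1, (c) gives $L\ge\beta+2\cdot2.189\,\sigma$. Both are handled by (I9).

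\emph{Case 4: $v_t$ is the pivot of segment $r$, and $i$ is a medium agent of that segment.} Table~\ref{tab:params} gives
\[
\Delta-\nu(i)<17312\qquad\text{and}\qquad\Delta-e(i)\le12867.56+347\,\tau_r .
\]
The agent $j$ is not light. For type 1, (c) gives $L\ge\nu(i)+8700+2.189\cdot3960>\Delta$. For types 2 and 3, \eqref{eq:rho} gives $L\ge e(i)+\beta+\xi$. The last column of segment $r-1$ has $\beta+\xi=12868+349\,\tau_r-o(1)$, so $L\ge\Delta$.
\end{proof}

\begin{lemma}\label{lem:odd1}
If $S_t$ is an odd set of offset $1$ and the path has exactly one short edge, then $L\ge\Delta$.
\end{lemma}
\begin{proof}
The set $S_{t-1}$ has no light agents, and its long edges have length at least $8581$. If $i$ is light, then $\Delta\le\alpha\cdot8700=19053$, whereas $L\ge3290+7900+8581$ for type 1 and $L\ge7220+12060$ for types 2 and 3.

Let $i$ be non-light. For types 1 and 2, (d) gives $L\ge12340+8581>\alpha\cdot9480\ge\Delta$. For type 3, $L\ge7900+12060>\alpha\cdot9100$. This leaves the bases $z_r$ and $y_r$ with $r\ge1$, where $j$ is the pivot of segment $r$.

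If $b(i)=z_r$, then $e(i)\ge\varepsilon_r$, so $L\ge2\varepsilon_r+\mu_r\ge\alpha z_r$. If $i=h_{p-1}$ and its edge to $c_s$ is not a $\gamma$-edge, then $L\ge8657+\varepsilon_r+\mu_r\ge\alpha y_r$. Both inequalities hold for $r=1$ and $r=R$, hence for all $r$. If the edge is a $\gamma$-edge, then $L\ge8389+8820+4160>\alpha\cdot9480$.
\end{proof}

\begin{lemma}\label{lem:odd3}
If $S_t$ is an odd set of offset at least $3$ and the path has exactly one short edge, then $L\ge\Delta$.
\end{lemma}
\begin{proof}
Here $v_{t-1}$ is light, and $\Delta=b(i)+\sigma+\lambda$, where $b(i)$ is the base in the segment of $S_t$. If $i$ is light or a filler, all its long edges have length at least $b(i)$.

\emph{Type 3.} We need $f_s(i)+f_s(j)\ge b(i)+\lambda$, and the right-hand side is at most $9480+7907=17387$. Since $f_s(j)\ge\lambda$, we may assume $f_s(i)<b(i)$, so $i$ is neither light nor a filler. Consider the sets that contain the light agent $j$.

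In an even set of another phase, the two edges have total length at least the value of $\gamma+G$ in some column, which is at least $17401$. The even sets in segment $0$ of phase $p$ do not contain $i$. If $S_s$ is an odd set of segment $0$, then $j$ and $S_t$ belong to that segment, and (c) gives $f_s(i)\ge b(i)$, contrary to our assumption.

So let $S_s$ be an odd set in a later segment of phase $p$, and let $b'$ be the base of $i$ there. By (c), $b(i)>f_s(i)\ge8700$. Hence either $b(i)\le9375$ and $b'\ge9100$, or $b(i)\le9480$ and $b'\ge9459$. If $S_s$ has offset $1$, it lies outside the segment of $j$, since $f_s(i)\ne b(i)$, and the sum is at least $9100+8700$. At larger offsets the sum is at least $(b'+\lambda+2\cdot10510)/\alpha$. This is at least $b(i)+\lambda$, because
\[
\alpha b(i)-b'+(\alpha-1)\lambda\ \le\ \alpha\cdot9375-9100+1.19\cdot7907\ <\ 21020 .
\]

\emph{Types 1 and 2, with $i$ light or a filler.} In type 1, $\nu(i)\ge\sigma$, and (b) gives $f_s(j)\ge e(i)=b(i)$ and $f_{t-1}(j)\ge\lambda$. In type 2, $f_s(i)\ge b(i)$ and
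\begin{equation}\label{eq:last}
\nu(j)+f_{t-1}(j)\ge\sigma+\lambda .
\end{equation}
For light $j$, \eqref{eq:last} follows from the ranking and (b). For other $j$, it follows from $4020+8100>12072\ge\sigma+\lambda$.

\emph{Types 1 and 2, with any other $i$.} Now $i$ is $h_{p-1}$, a medium agent of another phase, or a pivot of phase $p$. We distinguish three cases for $j$.

Suppose $j$ is a light agent or pivot of phase $p$. By Table~\ref{tab:members}, the path has type 2, $j$ is light, $i$ is the pivot of the segment of $j$, and $S_t$ lies in segment $0$. Then $f_s(i)\ge e(i)=b(i)$, and \eqref{eq:last} applies.

Suppose $j=h_p$. Then the path has type 1. Every column has $\gamma\ge\sigma+\lambda-3479$, so it suffices to show $\nu(i)+f_s(h_p)\ge b(i)+3479$. If $i$ is a pivot, this holds because $f_s(h_p)\ge8581$ and $b(i)\le\nu(i)+4940$. If $i$ is medium, then $b(i)\le9375$, and row 5 in the proof of Lemma~\ref{lem:two} gives $\nu(i)+f_s(h_p)\ge\alpha\cdot8060-4560>13091$. If $i=h_{p-1}$, the left-hand side is at least $4560+9841$.

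For every other $j$ we have $f_{t-1}(j)\ge G$. If $v_{t-1}$ is initial, then $\Delta\le\max\{8700+11040,\ 9480+10510\}$, and (d) gives $L\ge11657+8820>\Delta$. Otherwise, by (I11), it suffices to show
\[
f_s(i)+f_s(j)\ge4440+1.89\,\sigma .
\]
If $j$ is not light, this follows from (d). If $j$ is light, then $\nu(j)\ge\sigma$, and so $e(j)\ge1.89\,\sigma$. In type 2 the sum is at least $8389+\sigma$, which is enough. In type 1, $S_s$ is an odd set. The sum is at least $4440+e(j)$ at offset $1$, and at least $4020+(e(j)+10510)/\alpha\ge4440+e(j)$ at larger offsets, since $e(j)\le7907$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix sufficiently large $K$ and $R$. Lemmas~\ref{lem:overlap}--\ref{lem:odd3} and the discussion after Lemma~\ref{lem:overlap} prove \eqref{eq:goal}. Thus, for every factor $\alpha'<2.19$ and every $i\in S_t$,
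\[
\alpha'\,d(i,c_t)\le\alpha' f_t(i)<2.19\,f_t(i)\le d(i,c_{t-1}).
\]
By Lemma~\ref{lem:majority}, there are weights and an $\eta>0$ with $w(S_t)\ge\frac12+\eta$ for all $t$. So the $\alpha'$-Droop core is empty for $k=1$.

For the Hare quota we use the copying argument of \citet[Theorem~3.1]{cdo}. Place $q=\lceil k/2\rceil$ copies of the instance very far from one another. If $k$ is even, add a distant agent of weight $1/k$ with a center at its own location; every clustering in the core must contain this center. Divide the remaining weight equally among the copies. At most $2q-1$ centers are chosen in the copies, so some copy receives at most one. In that copy some $S_t$ deviates. Its weight is at least $(\frac12+\eta)(1-\frac1k)\frac{2}{k+1}$, which is at least $1/k$ for all large $k$.
\end{proof}

\section{Conclusion}

The smallest factor for which the core is always nonempty in general metric spaces lies in $[2.19,\,1+\sqrt2]$. Its exact value is still unknown, and we do not claim that $2.19$ is optimal even for a single center under the Droop quota. It would be interesting to know whether the Droop quota with several centers forces a larger factor than with one, and whether some constant below $1+\sqrt2$ suffices for every $k$.

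\begin{thebibliography}{9}
\bibitem[Aronov et al.(2020)]{aronov}
B.~Aronov, M.~de Berg, J.~Gudmundsson, and M.~Horton.
On $\beta$-plurality points in spatial voting games. arXiv:2003.07513, 2020.

\bibitem[Chen et al.(2019)]{chen}
X.~Chen, B.~Fain, L.~Lyu, and K.~Munagala.
Proportionally fair clustering. In \emph{ICML}, 2019.

\bibitem[Cookson et al.(2026a)]{cdo}
B.~Cookson, E.~Deltl, and Y.~Oh.
Improved lower bounds for proportionally fair clustering. arXiv:2606.07285, 2026.

\bibitem[Cookson et al.(2026b)]{cdo2}
B.~Cookson, E.~Deltl, and Y.~Oh.
Optimally selecting representative agents from a metric space. arXiv:2608.29097, 2026.

\bibitem[Filtser and Filtser(2020)]{filtser}
A.~Filtser and O.~Filtser.
Plurality in spatial voting games with constant $\beta$. arXiv:2005.04799, 2020.

\bibitem[Kellerhals and Peters(2024)]{kp24}
L.~Kellerhals and J.~Peters.
Proportional fairness in clustering: A social choice perspective. In \emph{NeurIPS}, 2024.

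\bibitem[Kellerhals and Peters(2025)]{kp25}
L.~Kellerhals and J.~Peters.
Proportional clustering, the $\beta$-plurality problem, and metric distortion. arXiv:2502.10068, 2025.

\bibitem[Micha and Shah(2020)]{micha}
E.~Micha and N.~Shah.
Proportionally fair clustering revisited. In \emph{ICALP}, 2020.
\end{thebibliography}

\appendix

\section{Inequalities between the parameters}\label{app:numbers}

Table~\ref{tab:slack} lists the inequalities used in Section~\ref{sec:verify}, with $\alpha=2.19$ and $\alpha^2=4.7961$. Each entry is the right-hand side minus the left-hand side, rounded down to one decimal. The constants $(\mu_r,y_r)$ are taken to be $(4560,8657)$ for $U_0,U_1,U_2$, to be $(4160,9459)$ for $V_0,V_1,V_2$, and to be $(4470,9480)$ for $V_3$.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{ll|rrr|rrrr}
\toprule
&& $U_0$ & $U_1$ & $U_2$ & $V_0$ & $V_1$ & $V_2$ & $V_3$\\
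\midrule
(I1) & $\alpha\lambda\le\sigma+g+\mu_r$ & 0.8 & 90.8 & 0.0 & 5.2 & 4.9 & 18.2 & 1.6\\
(I2) & $\alpha g\le\mu_r+\pi+\beta$ & -- & -- & -- & 0.2 & 6.0 & 0.2 & 1.2\\
(I3) & $\alpha\gamma\le4560+9793+\beta$ & 0.6 & 3.7 & 0.6 & 0.6 & 1.0 & 0.6 & 2.3\\
(I4) & $\alpha\xi<\beta+4560+(y_r+\sigma+\lambda)/\alpha$ & -- & 252.5 & 2.4 & -- & 226.8 & 103.8 & 2.2\\
(I5) & $\alpha^2\sigma<\sigma+2\lambda$ & -- & 631.1 & 8.2 & -- & 496.4 & 7.4 & 3.2\\
(I6) & $\alpha^2\beta<\beta+2\xi$ & -- & 256.3 & 1.3 & -- & 899.6 & 1.3 & 3.7\\
(I7) & $\alpha G\le11657+2.189\sigma$ & -- & 374.6 & 987.5 & -- & 2.4 & 396.4 & 516.6\\
(I8) & $\alpha G\le\beta+\min\{\xi+7680,\ 15990\}$ & -- & 204.3 & 654.3 & -- & 4.3 & 501.0 & 292.5\\
(I9) & $\alpha^2\beta<\min\{\beta+4.378\sigma,\ 9030+3.189\sigma\}$ & -- & 1043.0 & 1001.5 & -- & 982.0 & 363.7 & 441.9\\
(I10) & $\beta+\xi\le4020+(b_-+\sigma+\lambda-520)/\alpha$ & -- & 368.4 & 28.7 & -- & 677.9 & 129.1 & 50.4\\
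(I11) & $b_++\sigma+\lambda\le4440+1.89\sigma+G$ & -- & 543.2 & 572.4 & -- & 1.9 & 64.4 & 9.8\\
\bottomrule
\end{tabular}
\caption{Slack in the parameter inequalities. A dash marks a case that is not used. The entry $0.0$ is the exact identity $2.19\cdot7900=4160+8581+4560$.}
\label{tab:slack}
\end{table}

These checks cover all interpolated columns. Each slack is a concave function of the column and of $(\mu_r,y_r)$, and it is nondecreasing in $\mu_r$ and $y_r$. The entries for $V_0$ and $V_1$ are therefore lower bounds in every segment $r\ge1$. The last column of segment $r$, together with $(\mu_r,y_r)$, is a convex combination of the cases listed under $V_2$ and $V_3$. Every remaining column is a convex combination of $V_1$ and the last column of its segment, or of $U_1$ and $U_2$.

\end{document}
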